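# BIAS REDUCTION BY OPTIMAL MAHALANOBIS MATCHING WITH MANY COVARIATES: A SHARP THRESHOLD AND THE LIMITING MATCHED POPULATION

Claude

*Autonomous unpublished manuscript*

Observational studies often select controls by minimizing the total Mahalanobis distance within treated–control pairs. Under the symmetry assumptions of Rubin and Thomas and of Rubin and Stuart, such matching removes the same fraction of the bias in every direction. That theory does not give the fraction, and it does not apply without symmetry. This paper finds the limiting distribution of the matched controls when the number $p$ of covariates grows, for smooth, strongly log-concave control populations with no symmetry. With $N$ controls and a fixed ratio of sample sizes, the answer is governed by $\tau=\sqrt p\,N^{-2/p}$. When propensity scores stay below one half, the bias vanishes uniformly over Lipschitz response surfaces if and only if $\tau\to0$, so about $p^{p/4}$ controls are needed. For bounded $\tau$, the matched population solves an explicit constrained transport problem. When $\tau\to\infty$, the matching selects the most central controls, whatever the treated population is. It then removes none of the bias in symmetric covariates, and it can create bias of constant order in skewed ones.

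**1. Background.** An investigator who compares participants in a program with nonparticipants must allow for differences between the groups on covariates $X$, such as age and earlier earnings. Pair matching does this by finding a similar nonparticipant for each participant. Two questions arise before any outcome is measured: how much bias will the matching remove with the samples at hand, and can it make some comparisons worse?

Suppose there are independent random samples $X_{t1},\dots,X_{tN_t}$ from a treated population $P$ and $X_{c1},\dots,X_{cN}$ from a control population $Q$ on $\mathbb R^p$. The ratio $R=N/N_t>1$ is fixed. Let $\hat\Sigma$ be the covariance matrix of the control sample. *Optimal Mahalanobis matching* [17, 19] chooses distinct controls $j(1),\dots,j(N_t)$ to minimize
$$\sum_i (X_{ti}-X_{cj(i)})'\hat\Sigma^{-1}(X_{ti}-X_{cj(i)}).$$
The subscripts $mt$ and $mc$ refer to the matched samples, and $\nu_{mc}$ is the distribution, over repeated sampling, of a matched control picked at random. If the expected outcome under control is $f(X)$, the bias left after matching is $E_Pf-E_{\nu_{mc}}f$.

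Rubin [18] called a method equal percent bias reducing (EPBR) if it reduces this bias by the same factor for all linear $f$. Rubin and Thomas [21] proved that affinely invariant methods are EPBR for proportional ellipsoidal populations. Rubin and Stuart [20] extended this to discriminant mixtures of such populations, partly to explain why normal-theory predictions had held up with nonnormal data. These symmetry arguments do not evaluate the common factor. Approximations are available for propensity score matching [22], but guidance for Mahalanobis matching has come mainly from simulation [12, 19]. It suggests that the method deteriorates with many covariates or nonnormal ones [25].

The large-sample theory keeps $p$ fixed. Abadie and Imbens treat matching with replacement [1], and matching without replacement from a much larger control pool [2]. Sävje [24] shows that the latter method is generally inconsistent when propensity scores exceed one half. Guo and Rothenhäusler [13] study inference after inexact matching. The closest work is by Jin [14], who proves for the quadratic objective that imbalance is negligible at the root-$N$ scale when $p\le3$, and gives examples with bias of order $N^{-2/p}$ when $p\ge4$. Because $N^{-2/p}\approx0.5$ for $N=1000$ and $p=20$, fixed-$p$ rates say little about a study of that size.

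Here we let $p\to\infty$, requiring only that
$$\log N/(\log p)^2\to\infty, \tag{1}$$
and we determine $\nu_{mc}$ without any symmetry assumption. Theorem 5.1 shows that the matching trades proximity to the treated population against a "centrality score" that depends only on $Q$ and $N$. The weight of the score is of order
$$\tau=\sqrt p\,N^{-2/p}.$$
It follows that $N^{-2/p}\to0$ is not enough for the bias to vanish; the exact condition is $\tau\to0$ (Corollary 5.1). Section 6 gives the percent bias reduction for normal populations, and shows that EPBR can fail at leading order for skewed ones.

Several ideas come from elsewhere. The tendency of central points to be popular nearest neighbors is known as hubness [16]. The link between random codebooks and couplings of bounded mutual information is from source coding [5, 23]. Lemma 3.1(a) uses the argument of Chewi and Pooladian [7]. The relation between entropic transport potentials and the log density is known in fixed dimension [3], and transport under a density ceiling is studied in [9]. The difficulty here is precision. At the threshold a typical squared within-pair distance is of order $\sqrt p$, and its mean must be found to within $o(1)$.

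**2. Regular log-concave populations.** We use the following affinely invariant class.

DEFINITION. The populations $(P,Q)$ are *regular*, with constants $0<a\le b$ and $\kappa$ that do not depend on $p$, if:

(i) $Q$ has covariance matrix $\Sigma$ and density $e^{-V}$, where $V$ is twice continuously differentiable and $a\Sigma^{-1}\le\nabla^2V\le b\Sigma^{-1}$;

(ii) $\int(dP/dQ)^2\,dQ\le\kappa$.

Condition (i) allows skewed and dependent covariates. Condition (ii) is an overlap condition. It holds, for example, when $P$ is a shift of $Q$ by a bounded Mahalanobis distance. By affine invariance we work in the *canonical form*, in which $Q$ has mean zero and $\Sigma=I$.

Positive constants $c,C$ depend only on $a,b,\kappa,R$, and $\asymp$ denotes equality up to such constants. We write $W_1,W_2$ for Wasserstein distances, $H$ for relative entropy, $h$ for differential entropy, and $\|\cdot\|$ for the norm of $L^2(Q)$. Also,
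$$D_\phi(x,x')=\phi(x)-\phi(x')-\langle\nabla\phi(x'),x-x'\rangle .$$

We need four standard facts about a distribution $\mu$ with density $e^{-U}$, where $\alpha I\le\nabla^2U\le\beta I$. We call $U$ its potential.

(F1) The Poincaré inequality $\operatorname{var}_\mu\phi\le\alpha^{-1}E_\mu|\nabla\phi|^2$ holds, and Lipschitz functions have sub-Gaussian tails [6]. The covariance matrix lies between $\beta^{-1}I$ and $\alpha^{-1}I$, and the mean squared distance to the mode is at most $p/\alpha$.

(F2) For any distribution $\mu'$ there is a coupling of $x\sim\mu'$ and $x'\sim\mu$ with $E D_U(x,x')\le H(\mu'|\mu)$ (Proposition 1 of [8]). In particular, $W_2^2(\mu',\mu)\le2H(\mu'|\mu)/\alpha$.

(F3) For a smooth Lipschitz vector field $w$, put $\delta w=\langle\nabla U,w\rangle-\operatorname{div}w$. Integration by parts gives
$$E_\mu(\phi\,\delta w)=E_\mu\langle\nabla\phi,w\rangle,\qquad E_\mu(\delta w)^2=E_\mu\{\operatorname{tr}((\nabla w)^2)+w'\nabla^2U\,w\}.$$

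(F4) The Stam and maximum entropy inequalities [10] give
$$\frac p2\log\frac{2\pi e\,p}{E_\mu\Delta U}\le h(\mu)\le\frac p2\log\frac{2\pi e\operatorname{tr}\operatorname{cov}(\mu)}{p}.$$

Thus $\|\nabla V\|\le C\sqrt p$ and $|\nabla V(x)|\le C(\sqrt p+|x|)$. Under both $P$ and $Q$, $E|x|^4\le Cp^2$. The entropy power $\omega=e^{2h(Q)/p}/(2\pi e)$ lies in $[1/b,1]$.

No control is used twice, so $\nu_{mc}$ belongs to the set
$$\mathcal F=\{\text{probability measures }\nu:\ \nu\le RQ\}.$$
If $\mu=P$ or $\mu\in\mathcal F$, then (F1), (F2) and the Cauchy–Schwarz inequality give
$$|E_\mu\phi-E_Q\phi|\le C\|\nabla\phi\|,\qquad W_2(\mu,Q)\le C. \tag{2}$$

LEMMA 2.1. *If $\mu,\mu'\in\mathcal F$ have a coupling with $E\min(|x-x'|,1)\le d\le1$, then $W_2^2(\mu,\mu')\le Cd\log(e/d)$. Hence $W_2\to0$ on $\mathcal F$ whenever $W_1$ or the total variation distance tends to zero.*

PROOF. The pairs with $|x-x'|\le1$ cost at most $d$. The others have mass $d'\le d$, and their two normalized marginals are at most $(R/d')Q$. By (F2), these marginals can be recoupled through $Q$ at total cost at most $Cd'\log(R/d')$. □

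**3. The centrality score.** For $\varepsilon>0$, let $\pi_\varepsilon$ minimize $E_\pi|x-y|^2+2\varepsilon H(\pi|Q\otimes Q)$ over couplings $\pi$ of $Q$ with itself. The minimizer is unique, and by Theorem 4.2 of [15] and symmetry its density relative to $Q\otimes Q$ has the form
$$k(x,y)=\exp[\{\langle x,y\rangle-\psi(x)-\psi(y)\}/\varepsilon].$$
Since $\int k(x,y)Q(dx)=1$, the function $\psi/\varepsilon$ is a log-Laplace transform. It is therefore convex and analytic. The *centrality score* is $g(x)=|x|^2-2\psi(x)$, with small values indicating central points. It satisfies
$$|x-y|^2=g(x)+g(y)-2\varepsilon\log k(x,y). \tag{3}$$

Let $K_y(dx)=k(x,y)Q(dx)$. Let $K$ be the associated Markov operator, and $\nu K=\int K_y\,\nu(dy)$. Note that $\nu K\in\mathcal F$ when $\nu\in\mathcal F$. Put
$$\mathcal I(y)=H(K_y|Q),\qquad \theta=\frac1{1+\varepsilon},\qquad\sigma^2=\frac\varepsilon{1+\varepsilon},\qquad s=\theta\sqrt p .$$

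LEMMA 3.1. (a) *$\nabla^2\psi\asymp\theta I$, and the potential of $K_y$ has Hessian $\asymp\sigma^{-2}I$.*

(b) *$\|\phi-K\phi\|\le C\sigma\|\nabla\phi\|$.*

(c) *$\|\nabla g\|\le C\sigma^2\sqrt p$ and $\|\nabla g-\varepsilon\nabla V\|\le C\varepsilon\sigma\sqrt p$.*

(d) *$cs^2\le E_Q\mathcal I\le C\theta p/\varepsilon$ and $\psi(y)+E_Q\psi\le C\theta(p+|y|^2)$. If $\varepsilon\le1$, then*
$$\mathcal I(y)=h(Q)-\tfrac p2\log\varepsilon+O(p+|y|^2),\qquad E_Q\mathcal I=h(Q)-\tfrac p2\log(2\pi e\varepsilon)+O(\varepsilon p).$$

(e) *$\operatorname{var}_Q\mathcal I\le Cs^2$.*

PROOF. (a) The distribution $K_y$ has mean $\nabla\psi(y)$ and covariance $\varepsilon\nabla^2\psi(y)$. Its potential has Hessian $\nabla^2V+\nabla^2\psi/\varepsilon$. Let $\lambda_-\ge0$ and $\lambda_+$ be the infimum and supremum of the eigenvalues of $\nabla^2\psi$. By (F1), first $\lambda_+\le1/(a\varepsilon+\lambda_-)$, and then $\lambda_-\ge1/(b\varepsilon+\lambda_+)$. So
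$$1-b\varepsilon\lambda_-\le\lambda_-\lambda_+\le1-a\varepsilon\lambda_+ .$$
This gives $a\lambda_+\le b\lambda_-$ and $\lambda_+^2\le b/a$. Hence $\lambda_+\le C\theta$ and $\lambda_-\ge c\theta$. Finally, $1+\theta/\varepsilon\asymp\sigma^{-2}$.

(b) By (3), $k$ is a Gaussian kernel multiplied by the same function of each argument. So $K$ is self-adjoint on $L^2(Q)$ with spectrum in $[0,1]$. Therefore
$$\|\phi-K\phi\|^2\le\langle\phi,(1-K^2)\phi\rangle=E_Q\operatorname{var}_{K_y}\phi ,$$
and (F1) applies to $K_y$.

(c) Write $\mathrm{id}$ for the identity map. The gradient of the potential of $K_y$ has mean zero, which says that $\mathrm{id}-K\nabla\psi=\varepsilon K\nabla V$. Since $\nabla\psi=K\,\mathrm{id}$ and $\nabla g=2(1-K)\,\mathrm{id}$,
$$\nabla g=2\varepsilon K(1+K)^{-1}\nabla V,\qquad\nabla g-\varepsilon\nabla V=-\varepsilon(1+K)^{-1}(1-K)\nabla V .$$
Thus $\|\nabla g\|\le\min(\varepsilon\|\nabla V\|,2\sqrt p)$. Applying (b) to each coordinate of $\nabla V$ gives the second bound.

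(d) Because $E_Q\nabla\psi=0$, (a) gives $|\nabla\psi(y)|\le C\theta(\sqrt p+|y|)$. It also gives $E_{\pi_\varepsilon}\langle x,y\rangle=E_Q\langle y,\nabla\psi\rangle\asymp\theta p$. By (F2), $E_Q\mathcal I\ge c\|\nabla\psi\|^2\ge cs^2$. Comparison with the independent coupling gives $\varepsilon E_Q\mathcal I\le E_{\pi_\varepsilon}\langle x,y\rangle$. Next,
$$2E_Q\psi=E_{\pi_\varepsilon}\langle x,y\rangle-\varepsilon E_Q\mathcal I\le C\theta p,$$
and convexity gives $\psi(y)\le E_Q\psi+\langle\nabla\psi(y),y\rangle$.

Now let $\varepsilon\le1$, and write $\mathcal I(y)=KV(y)-h(K_y)$. The bounds on $\nabla V$ and on the moments of $K_y$ give $KV(y)=h(Q)+O(p+|y|^2)$. By (F4), $h(K_y)=\frac p2\log\varepsilon+O(p)$.

For the mean, (c) gives $E_Q\Delta\psi=p-\frac12E_Q\langle\nabla V,\nabla g\rangle=p+O(\varepsilon p)$. Averaged over $y\sim Q$, the covariance of $K_y$ has trace $\varepsilon E_Q\Delta\psi$, and the Laplacian of its potential has mean $E_Q\Delta V+E_Q\Delta\psi/\varepsilon$. So (F4) and Jensen's inequality give $E_Qh(K_y)=\frac p2\log(2\pi e\varepsilon)+O(\varepsilon p)$. Also $E_QKV=h(Q)$.

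(e) Direct calculation gives
$$\varepsilon\mathcal I=\langle y,\nabla\psi\rangle-\psi-K\psi=\tfrac12(g+Kg)-\tfrac18|\nabla g|^2-\tfrac\varepsilon2\Delta\psi .$$
The operator $K$ does not increase variance. For $\varepsilon>1$, (F1) and (a) bound the variance of the first expression by $Cs^2$. For $\varepsilon\le1$ use the second. By (F1), (a) and (c), the variances of $g$, $Kg$ and $|\nabla g|^2$ are $O(\varepsilon^2p)$. In $\Delta\psi=\langle\nabla V,\nabla\psi\rangle-\delta(\nabla\psi)$, the two terms have variance $O(p)$ by (F1) and (F3), respectively. □

The mutual information $E_Q\mathcal I$ is continuous in $\varepsilon$. Indeed, if $\varepsilon_n\to\varepsilon$, then $\pi_{\varepsilon_n}$ is a minimizing sequence for the problem at $\varepsilon$. It converges weakly to $\pi_\varepsilon$ by uniqueness, so the costs converge, and hence so do the entropies. By Lemma 3.1(d), we may therefore fix $\varepsilon$ from now on so that
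$$E_Q\mathcal I=\log N .$$
Then $g$ depends on $Q$ and $N$ alone. For normal $Q$, it is $\{1-(1-N^{-2/p})^{1/2}\}|x|^2$ plus a constant.

By Lemma 3.1(d), $\varepsilon=\omega N^{-2/p}e^{O(\varepsilon)}$ when $\varepsilon\le1$, and $\log N\asymp s^2$ when $\varepsilon>1$. With (1), this gives
$$\tau\asymp\sigma^2\sqrt p,\qquad \log p=o(s),\qquad\varepsilon\log p=o(\tau). \tag{4}$$
Moreover, $\varepsilon\to0$ if $\log N/p\to\infty$, and $\varepsilon\to\infty$ if $\log N/p\to0$.

LEMMA 3.2. *Suppose $\tau$ is bounded. Uniformly over $\nu\in\mathcal F$, $W_2(\nu,\nu K)\to0$. Uniformly over $\nu\in\mathcal F$ and couplings of $x\sim P$ with $x'\sim\nu$,*
$$2ED_\psi(x,x')=(1+o(1))E|x-x'|^2+o(1).$$

PROOF. Here $\varepsilon=O(p^{-1/2})$. Lemma 3.1(b) gives $W_1(\nu,\nu K)\le C\sigma$, so Lemma 2.1 proves the first claim. Put $g_0=g-\varepsilon V$, for which $\|\nabla g_0\|\le C\varepsilon^{3/2}\sqrt p\to0$. Then
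$$2D_\psi(x,x')=|x-x'|^2-\varepsilon D_V(x,x')-D_{g_0}(x,x').$$
The middle term is $O(\varepsilon|x-x'|^2)$. By (2) and $\nu\le RQ$, $|ED_{g_0}|\le C\|\nabla g_0\|(1+E|x-x'|^2)$. □

The last lemma of this section describes small contractions $S_\eta x=(1-\eta/\sqrt p)x$, for $0\le\eta\le1$. Let $d=E_Q\langle x,\nabla g\rangle/\sqrt p$.

LEMMA 3.3. *We have $d\asymp\tau$. For each $\xi\ge1$ there is a set $\Gamma$, with $Q(\Gamma^c)\le C\xi^{-2}+o(1)$, on which $|x|\le2\sqrt p$ and*
$$V(S_\eta x)-V(x)=-\eta\sqrt p+O(\xi),\qquad g(S_\eta x)-g(x)=-\eta d+O(\xi).$$
*The image of $Q|_\Gamma$ under $S_\eta$ is at most $e^{C\xi}Q$. If $\tau\to\infty$, then*
$$\lim_{\zeta\to0}\ \limsup_{p\to\infty}\ \sup_qQ(|g-q|\le\zeta\tau)=0. \tag{5}$$

PROOF. We have $d\sqrt p=E_{\pi_\varepsilon}|x-y|^2\ge c\sigma^2p$ by Lemma 3.1(a), and $d\le\|\nabla g\|\le C\tau$. The functions $\langle x,\nabla V\rangle$ and $\langle x,\nabla g\rangle$ have means $p$ and $d\sqrt p$, and variances $O(p)$ by (F1). Let $\Gamma$ be the set where $|x|\le2\sqrt p$ and both functions are within $\xi\sqrt p$ of their means. The expansions follow from Taylor's theorem, since both Hessians are bounded. At $S_\eta x$, the image of $Q|_\Gamma$ has log density relative to $Q$ equal to
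$$V(S_\eta x)-V(x)-p\log(1-\eta/\sqrt p)=O(\xi).$$

For (5), let $A=\Gamma\cap\{|g-q|\le\zeta\tau\}$ and $\eta_j=3j\zeta\tau/d$, for $1\le j\le d/(3\zeta\tau)$. For large $p$, the sets $S_{\eta_j}A$ are disjoint, because $g$ takes values in disjoint intervals on them. Each has probability at least $e^{-C\xi}Q(A)$. So $Q(A)\le C\zeta e^{C\xi}$. Let $\zeta\to0$ and then $\xi\to\infty$. □

**4. Matched samples constructed from couplings.** In canonical form, define the *cost* of a matching to be the mean of $|X_{ti}-X_{cj(i)}|^2$ over its pairs. Let $c_*$ be the expectation of the smallest cost, and let $c_m$ be the expected cost of optimal Mahalanobis matching. We first show that a coupling with density somewhat below $N$ can be turned into a matching.

LEMMA 4.1. *Let $\tilde\pi$ be a measure of mass at least $1-p^{-4}$ whose marginals are at most $P$ and $RQ$. If $\tilde\pi\le RNp^{-8}\,P\otimes Q$, then $c_m\le\int|x-y|^2d\tilde\pi+C/p$.*

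PROOF. Let $r=d\tilde\pi/d(P\otimes Q)$ and $w_{ij}=r(X_{ti},X_{cj})/N$. Given $X_{ti}$, the $i$th row sum has mean at most one and variance at most $Rp^{-8}$. The same holds for the $j$th column sum given $X_{cj}$. Scale down each row whose sum exceeds one, and then each such column. This removes expected weight at most $Cp^{-4}N_t$.

The result is doubly substochastic, so by Birkhoff's theorem it is an average of partial matchings. Draw one of these at random with its weight. Its expected total squared distance is at most $N_t\int|x-y|^2d\tilde\pi$, and on average it leaves at most $Cp^{-4}N_t$ treated units unmatched. Give these units arbitrary unused controls. By the Cauchy–Schwarz inequality, this adds at most $C(p^{-4}N_t)^{1/2}(Np^2)^{1/2}\le CN_t/p$ in expectation. So the bound holds for $c_*$.

The entries of $\hat\Sigma-I$ have mean squares $O(1/N)$. Hence the event $\mathcal E=\{\|\hat\Sigma-I\|_{\rm op}\le p^{-2}\}$ fails with probability at most $Cp^6/N=O(p^{-4})$. On $\mathcal E$, the cost of the Mahalanobis matching is within a factor $1+Cp^{-2}$ of the smallest cost. All costs are bounded by $2N_t^{-1}(\sum_i|X_{ti}|^2+\sum_j|X_{cj}|^2)$, which has second moment $O(p^2)$. Thus $c_m\le c_*+C/p$. □

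We cannot apply this lemma directly to the kernel $K$, because $\log k$ fluctuates about $\log N$ on the scale $s$. Truncating those fluctuations would lose an amount of order $\tau$, as large as the effect we are studying. The next lemma removes them at much smaller expense.

LEMMA 4.2. *Let $M=Np^{-12}$. There is a Markov kernel $\tilde K_y\le MQ$ such that*
$$\ell(y)=\log M-\int\log k(x,y)\,\tilde K_y(dx)$$
*satisfies $\ell(y)\ge H(\tilde K_y|K_y)$ and $L:=\varepsilon E_Q\ell=o(1+\tau)$.*

PROOF. The first inequality follows from $\tilde K_y\le MQ$. Let $\mathcal S=\{\sqrt p/2\le|y|\le2\sqrt p\}$, so that $Q(\mathcal S^c)\le Ce^{-cp}$. For $y\in\mathcal S$, put
$$f=\log k(\cdot,y),\qquad\Lambda(t)=\log E_Qe^{tf},\qquad\mu_t=e^{tf-\Lambda(t)}Q,$$
and write $E_t$ for expectation under $\mu_t$. Then $\Lambda(1)=0$, $\Lambda'(1)=\mathcal I(y)$ and $\Lambda''(t)=\operatorname{var}_{\mu_t}f$. The potential of $\mu_t$ has Hessian $\asymp(1+t\theta/\varepsilon)I$, uniformly in $t>0$. Fix a constant $T\ge2$, to be chosen in Step 3.

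*Step 1.* We claim that, for $1/T\le t\le T$,
$$c_Ts^2\le\Lambda''(t)\le C_Ts^2,\qquad\text{and}\qquad\Lambda''(t)\ge cp/t^2\ \text{ if }\varepsilon\le1/T, \tag{6}$$
where $c$ does not depend on $T$.

At the origin, the potential of $\mu_t$ has gradient $O(\sqrt p(1+t/\varepsilon))$. Its mode is therefore within $C_T\sqrt p$ of the origin, and $E_t|x|^2\le C_Tp$. The two expressions
$$E_t\nabla f=E_t\nabla V/t=(y-E_t\nabla\psi)/\varepsilon$$
show that $|E_t\nabla f|\le C_Ts$. Also $-\nabla^2f\asymp(\theta/\varepsilon)I$. Applying (F1) to $f$ and then to $\nabla f$ gives
$$\Lambda''(t)\le C_T\sigma^2(s^2+\sigma^2p\theta^2/\varepsilon^2)\le C_Ts^2 .$$

For the lower bounds, (F3) gives $\Lambda''(t)\ge(E_t\langle\nabla f,w\rangle)^2/E_t(\delta w)^2$. With $w=x-E_tx$, we have $|E_t\langle\nabla f,w\rangle|\ge c\theta p/(\varepsilon+t\theta)$ and $E_t(\delta w)^2\le Cp$. Hence
$$\Lambda''(t)\ge cp\theta^2/(\varepsilon+t\theta)^2 .$$
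This proves the lower bounds when $\varepsilon$ is below any constant depending on $T$. For larger $\varepsilon$, take the constant field $w=y$. Then $E_t\langle\nabla f,y\rangle\ge|y|(|y|-C_T\theta\sqrt p)/\varepsilon\ge p/(8\varepsilon)$ and $E_t(\delta w)^2\le C_Tp$. This proves (6).

*Step 2.* Since $f$ is concave and $Q$ is log-concave, $G(v)=Q(f\ge v)$ is log-concave by Prékopa's theorem. So $te^{tv-\Lambda(t)}G(v)$ is a log-concave function of $v$. It is the density of $f(x)-e_0/t$, where $x\sim\mu_t$ and $e_0$ is an independent standard exponential variable. Its mean is $v_t=\Lambda'(t)-1/t$, and its variance is at most $C_Ts^2$.

A log-concave density on the line is, at its mean, at least $1/e$ times its maximum [11]. The maximum of any density is at least $(12\times\text{variance})^{-1/2}$. Hence, for a constant $A_T$,
$$G(v_t)\ge e^{-J(t)}/(A_Ts),\qquad\text{where }J(t)=t\Lambda'(t)-\Lambda(t).$$
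Note that $J(1)=\mathcal I(y)$ and $J'(t)=t\Lambda''(t)$.

Let $J_0=\log M-\log(A_Ts)=\log N+O(\log p)$. Call $y$ *good* if $y\in\mathcal S$ and $J(t)=J_0$ for some $t\in[1/T,T]$. For good $y$, use this $t$ and set $\tilde K_y=Q(\cdot\mid f\ge v_t)$, which is at most $MQ$. By (6), $|t-1|\le C_T|J_0-\mathcal I(y)|/s^2$, and
$$\ell(y)\le\log M-v_t=\log(A_Ts)+1/t+\{(t-1)\Lambda'(t)-\Lambda(t)\}\le C_T\{\log p+s^2(t-1)^2\}.$$
Lemma 3.1(e) and (4) give $E_Q(J_0-\mathcal I)^2\le C_Ts^2$. So the good $y$ contribute $O(\varepsilon\log p)$ to $L$.

*Step 3.* For all other $y$, set $\tilde K_y=Q$. By Lemma 3.1(d),
$$\varepsilon\ell(y)=\varepsilon\log M+E_Q\psi+\psi(y)\le C\theta(p+|y|^2).$$
The points outside $\mathcal S$ therefore contribute $o(1)$ to $L$.

Suppose $\varepsilon\le1/T$. Lemma 3.1(d) gives $|J_0-\mathcal I(y)|\le Cp$ on $\mathcal S$ for large $p$, with $C$ free of $T$. By (6), both $J(T)-J(1)$ and $J(1)-J(1/T)$ are at least $cp\log T$. Choose $T$ so that $c\log T>C$. Then every point of $\mathcal S$ is good.

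Suppose $\varepsilon>1/T$. A point of $\mathcal S$ is good unless $|J_0-\mathcal I(y)|>c_Ts^2$, which has probability $O(s^{-2})$ by Chebyshev's inequality. At such points $\ell\le C\theta p/\varepsilon\le C_Ts^2$, so they contribute $O(\varepsilon)$. The lemma now follows from (4). □

Define
$$c_0=E_Pg-2\varepsilon\log N,\qquad \Psi(\nu)=W_2^2(P,\nu)+E_\nu g .$$
In proving statements with error $o(1+\tau)$, we may pass to subsequences and assume that $\tau$ either is bounded or tends to infinity.

LEMMA 4.3. *Uniformly over $\nu\in\mathcal F$, $c_m\le c_0+\Psi(\nu)+o(1+\tau)$.*

PROOF. Draw $y\sim\nu$ and then $x_0\sim\tilde K_y$. Let $\pi_0$ be their joint distribution and $\mu_0$ the distribution of $x_0$. Applying (F2) conditionally on $y$ gives
$$W_2^2(\mu_0,\nu K)\le C\sigma^2E_\nu\ell\le CL .$$
Also $H(\pi_0|\pi_\varepsilon)\le\log R+E_\nu\ell$. The chain rule for relative entropy and (F2), now conditionally on $x_0$, give
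$$E|E(y\mid x_0)-\nabla\psi(x_0)|^2\le C(\sigma^2+L). \tag{7}$$

Next draw $x'\sim\nu K$ from an optimal coupling with $x_0$, and $x\sim P$ from an optimal coupling with $x'$. Do this independently of $y$ given $x_0$. By (2), $E|x-x_0|^2\le C(1+L)$. From (3) and the form of $k$,
$$|x-y|^2=g(x)+g(y)-2\varepsilon\log k(x_0,y)+2D_\psi(x,x_0)-2\langle x-x_0,\,y-\nabla\psi(x_0)\rangle .$$
The first three terms have expectation $c_0+E_\nu g+O(\varepsilon\log p+L)$. By Lemma 3.1(a) and (7), the last two have expectation $O(1+L)$. If $\tau\to\infty$, these errors are $o(\tau)$, and so is $W_2^2(P,\nu)$.

If $\tau$ is bounded, then $\sigma^2+L\to0$, and the last term has expectation $o(1)$. Since
$$|D_\psi(x,x_0)-D_\psi(x,x')|\le C|x_0-x'|\,(|x-x'|+|x_0-x'|),$$
Lemma 3.2 gives
$$2ED_\psi(x,x_0)=W_2^2(P,\nu K)+o(1)=W_2^2(P,\nu)+o(1).$$
In both cases, $E|x-y|^2=c_0+\Psi(\nu)+o(1+\tau)$.

Finally, discard the event that $(d\mu_0/dQ)(x_0)<p^{-4}$, which has probability at most $p^{-4}$. What remains of $\pi_0$ is at most $Mp^4\mu_0\otimes\nu$. So what remains of the distribution of $(x,y)$ is at most
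$$Mp^4P\otimes\nu\le RNp^{-8}P\otimes Q,$$
and Lemma 4.1 applies. □

**5. Results of optimal Mahalanobis matching.** We can now identify the matched population. Here and in Section 6, the populations are regular and in canonical form, $p\to\infty$, and (1) holds.

THEOREM 5.1. (a) *The expected cost and the matched population satisfy*
$$c_m=c_0+\min_{\mathcal F}\Psi+o(1+\tau),\qquad\Psi(\nu_{mc})=\min_{\mathcal F}\Psi+o(1+\tau).$$

(b) *If $\tau$ is bounded, then $W_2(\nu_{mc},\nu^*)\to0$, where $\nu^*$ is the unique minimizer over $\nu\le RQ$ of*
$$F(\nu)=W_2^2(P,\nu)+\omega N^{-2/p}E_\nu V .$$

(c) *If $\tau\to\infty$, let $q$ satisfy $Q(g\le q)=1/R$. Then the total variation and $W_2$ distances between $\nu_{mc}$ and $Q(\cdot\mid g\le q)$ tend to zero. All but $o_P(N_t)$ of the matched controls are among the $N_t$ controls with the smallest scores. The score may be replaced by $V$ if $\log N/p\to\infty$, and by $|x|^2$ if $\log N/p\to0$.*

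PROOF. (a) Let $\pi$ be the distribution of a matched pair picked at random, so that its marginals are $P$ and $\nu_{mc}$. Each treated unit is paired with one of $N$ controls, so a union bound gives $\pi\le N\,P\otimes Q$. Hence $H(\pi|Q\otimes Q)\le\log N+\log\kappa$. Since $E_\pi\log k=H(\pi|Q\otimes Q)-H(\pi|\pi_\varepsilon)$, (3) yields
$$c_m\ge c_0+E_{\nu_{mc}}g+2\varepsilon H(\pi|\pi_\varepsilon)-C\varepsilon .$$
If $\tau\to\infty$, this is at least $c_0+\Psi(\nu_{mc})-o(\tau)$, by (2) and (4).

If $\tau$ is bounded, apply (F2) to $\pi(\cdot\mid y)$ and $K_y$, and average over $y\sim\nu_{mc}$. Because $V$ is convex, this produces a coupling of $x\sim P$ and $x'\sim\nu_{mc}K$ with $\varepsilon H(\pi|\pi_\varepsilon)\ge ED_\psi(x,x')$. Lemma 3.2 then gives
$$2\varepsilon H(\pi|\pi_\varepsilon)\ge W_2^2(P,\nu_{mc})-o(1).$$
In both cases $c_m\ge c_0+\Psi(\nu_{mc})-o(1+\tau)$. Together with Lemma 4.3, this proves (a). The minimum exists because $\mathcal F$ is compact under $W_2$.

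(b) We have $\|\nabla g-\omega N^{-2/p}\nabla V\|\le C\varepsilon^{3/2}\sqrt p\to0$. By (2), $\Psi-F$ is constant on $\mathcal F$ up to $o(1)$. Hence $F(\nu_{mc})\le\min_{\mathcal F}F+o(1)$.

We now use convexity along generalized geodesics (Chapter 9 of [4]). Let $\nu_0$ minimize $F$ and let $\nu_1\in\mathcal F$. Let $T_0,T_1$ be the optimal transport maps from $P$ to these measures, and let $\bar\nu$ be the image of $P$ under $\bar T=(T_0+T_1)/2$. All three maps are gradients of convex functions. If $\rho_P$ is the density of $P$, the change of variables formula gives, $P$-almost everywhere,
$$\log\frac{d\bar\nu}{dQ}(\bar Tx)=\log\rho_P(x)-\log\det\nabla\bar T(x)+V(\bar Tx),$$
and likewise for $T_0$ and $T_1$. Both $-\log\det$ and $V$ are convex, so the right side is at most $\log R$. Thus $\bar\nu\in\mathcal F$. The parallelogram law and the convexity of $V$ give
$$F(\nu_0)\le F(\bar\nu)\le\tfrac12\{F(\nu_0)+F(\nu_1)\}-\tfrac14E_P|T_0-T_1|^2 .$$
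So $W_2^2(\nu_0,\nu_1)\le2\{F(\nu_1)-F(\nu_0)\}$, which proves both uniqueness and convergence.

(c) The score is analytic, and it is not constant because $d>0$. Its level sets are therefore null, and $q$ exists. Let $\nu_g=Q(\cdot\mid g\le q)$. For every $\nu\in\mathcal F$, the measure $\nu-\nu_g$ has the same sign as $g-q$, so
$$E_\nu g-E_{\nu_g}g=\int|g-q|\,d|\nu-\nu_g| .$$
If the left side is $o(\tau)$, then for each $\zeta>0$ the total mass of $|\nu-\nu_g|$ is at most $o(1)+RQ(|g-q|\le\zeta\tau)$. By (5), it tends to zero. Part (a) shows that this applies to $\nu_{mc}$, and Lemma 2.1 gives convergence in $W_2$.

In particular, the expected fraction of matched controls with $g>q$ tends to zero. The number of controls with $g\le q$ is $N_t+o_P(N_t)$, which gives the statement about the selected units.

Finally, $\|\nabla(g-\varepsilon V)\|=o(\tau)$ when $\varepsilon\to0$, and $\|\nabla(g-|x|^2)\|\le Cs=o(\tau)$ when $\varepsilon\to\infty$. By (2), the lower tail of the substitute score then minimizes $E_\nu g$ over $\mathcal F$ up to $o(\tau)$. So it too is close to $\nu_g$. □

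The limit in (c) does not involve $P$. In this range, asymptotically the same controls would have been chosen for any other regular treated population.

The largest bias over response surfaces that are 1-Lipschitz in the Mahalanobis metric is $W_1(P,\nu_{mc})$. It cannot vanish if there is a persistent local shortage of controls [24]. The odds of treatment in the pooled sample are $R^{-1}dP/dQ$, so the next assumption keeps the propensity score below, and away from, one half.

COROLLARY 5.1. *Suppose $dP/dQ\le R'$ for a constant $R'<R$. Then $W_1(P,\nu_{mc})\to0$ if and only if $\tau\to0$, that is, if and only if*
$$\frac{4\log N}{p}-\log p\to\infty .$$

PROOF. Here $P\in\mathcal F$. If $\tau\to0$, then $F(\nu^*)\le F(P)$ and (2) give $W_2^2(P,\nu^*)\le C\tau$, and Theorem 5.1(b) applies.

Conversely, suppose $\tau\to\tau_0\in(0,\infty]$ along a subsequence. Fix $\xi$ in Lemma 3.3 so that $P(\Gamma)\ge1/2$. Form $\nu$ from $P$ by applying $S_\eta$ to each point of $\Gamma$ with probability $\alpha$. Then $\nu\le R'(1+\alpha e^{C\xi})Q$, so $\nu\in\mathcal F$ for a small fixed $\alpha>0$.

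If $\tau_0<\infty$, then
$$F(\nu)-F(P)\le\alpha P(\Gamma)\{4\eta^2-\eta\omega\tau+o(1)\}.$$
For small fixed $\eta$ this is negative and bounded away from zero. Since $\nu_{mc}$ nearly minimizes $F$, it follows that $E_PV-E_{\nu_{mc}}V\ge c'\sqrt p$ for some $c'>0$. If $\tau_0=\infty$, take $\eta=1$. Theorem 5.1(a) then gives $E_Pg-E_{\nu_{mc}}g\ge c'\tau$.

For $\phi=V$ and for $\phi=g$, Taylor's theorem gives
$$|E_P\phi-E_{\nu_{mc}}\phi|\le C\|\nabla\phi\|\,W_2(P,\nu_{mc})+CW_2^2(P,\nu_{mc}).$$
Since $\|\nabla V\|\le C\sqrt p$ and $\|\nabla g\|\le C\tau$, the distance $W_2(P,\nu_{mc})$ stays away from zero in both cases. By Lemma 2.1, so does $W_1(P,\nu_{mc})$. □

The threshold is the same for all populations covered by the corollary. It applies even when $P=Q$, so that there was no bias before matching.

**6. The effects on a linear combination of $X$.** As in [20, 21], we now consider a standardized combination $Y=\beta'X$, with $\beta'\beta=1$. Its bias is $\beta'E_Px$ before matching and $E(\overline Y_{mt}-\overline Y_{mc})$ afterward. Convergence in $W_2$ controls the latter uniformly in $\beta$.

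COROLLARY 6.1. *Suppose $\tau\to\infty$ and $Q$ is symmetric under $x\mapsto-x$. Then, uniformly in $\beta$, the bias of $Y$ after matching equals its initial bias plus $o(1)$.*

PROOF. By uniqueness of $\pi_\varepsilon$, the score $g$ is even. So the limit in Theorem 5.1(c) has mean zero. □

The next result evaluates the common percent reduction that the EPBR theorems leave undetermined. Let $\gamma_{z_0,u_0}$ be the normal distribution of $(z,u)\in\mathbb R^2$ with mean $(z_0,u_0)$ and covariance matrix $\operatorname{diag}(1,\frac12)$.

COROLLARY 6.2. *Let $P$ and $Q$ be normal, with a common covariance matrix and means a fixed Mahalanobis distance $B>0$ apart.*

(a) *If $\tau\to\tau_0<\infty$, the fraction of the bias removed tends to $B^{-1}E_{\nu^\circ}z$, where $\nu^\circ$ is the $W_2$-projection of $\gamma_{B,-\tau_0/2}$ onto $\{\nu\le R\gamma_{0,0}\}$.*

(b) *If $\tau\to\infty$, the fraction removed tends to zero.*

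(c) *If instead each treated unit takes its nearest control with replacement, the fraction removed tends to one whenever $\log N/p\to\infty$.*

PROOF. Both methods are EPBR here [21]. So we may put the mean of $P$ on the first axis and consider only the first coordinate.

(a) Map $x$ to $z=x_1$ and $u=|(x_2,\dots,x_p)|-\sqrt p$. The images $P_p,Q_p$ of $P,Q$ converge to $\gamma_{B,0},\gamma_{0,0}$ in total variation and in $W_2$. We have $\omega=1$ and
$$N^{-2/p}V=\tau u+\tfrac12N^{-2/p}(z^2+u^2)+\text{constant}.$$
The middle term has expectation $o(1)$, uniformly on $\mathcal F$. The map to $(z,u)$ is 1-Lipschitz. Conversely, attaching a uniform direction lifts any planar $\nu\le RQ_p$ to a member of $\mathcal F$ at distance $W_2(P_p,\nu)$ from $P$. Hence the image of $\nu^*$ minimizes $W_2^2(P_p,\nu)+\tau E_\nu u$ over $\nu\le RQ_p$, up to $o(1)$.

These images are relatively compact under $W_2$, and their limit points are at most $R\gamma_{0,0}$. Every $\nu\le R\gamma_{0,0}$ is a $W_2$-limit of probability measures dominated by $RQ_p$: take $\min(\nu,RQ_p)$ and restore the missing mass in proportion to the unused part of $RQ_p$. So each limit point minimizes $W_2^2(\gamma_{B,0},\nu)+\tau_0E_\nu u$. Completing the square turns this into $W_2^2(\gamma_{B,-\tau_0/2},\nu)$ plus a constant. The minimizer is unique by the argument for Theorem 5.1(b).

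(b) This is a case of Corollary 6.1.

(c) Let $y$ be the nearest control to a treated unit $x$. By rotational symmetry, $E(x-y\mid x)=\chi(|x|)x$ for a scalar function $\chi$. In the sample metric, $y$ is at least as close to $x$ as its partner in the optimal pair matching. The complement of the event $\mathcal E$ in Lemma 4.1 contributes $O((p+\log N)p^3N^{-1/2})=o(1)$ to $E|x-y|^2$, because $E\max_j|X_{cj}|^4\le C(p+\log N)^2$. Hence $E|x-y|^2\le Cc_m+o(1)$.

Lemma 4.3 with $\nu=Q$, together with (2) and (3), gives $c_m\le d\sqrt p+O(1+\tau)=O(\sigma^2p+1)$. The remaining bias is therefore
$$|E\chi x_1|\le(E\chi^2|x|^2)^{1/2}\{E(x_1^2/|x|^2)\}^{1/2}=O(\sigma+p^{-1/2}),$$
which tends to zero. □

With $N\asymp p^{p/8}$, for instance, matching with replacement removes all of the bias in the limit, while optimal matching without replacement removes none.

Without symmetry, the central controls need not have the same mean as all controls. Let $\Omega_R=R\varphi(\Phi^{-1}(1/R))$, where $\varphi$ and $\Phi$ are the standard normal density and distribution function.

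COROLLARY 6.3. *Suppose $\tau\to\infty$ and that, under $Q$, the coordinates are independent with a fixed common density $e^{-v}$. Let $Y=p^{-1/2}\sum_jx_j$. Whatever the regular treated population,*
$$E(\overline Y_{mc})\to\begin{cases}-\Omega_R\operatorname{corr}_Q(x_1,v(x_1)),&\text{if }\log N/p\to\infty,\\-\Omega_R\operatorname{corr}_Q(x_1,x_1^2),&\text{if }\log N/p\to0.\end{cases}$$

PROOF. By Theorem 5.1(c), we need the mean of $Y$ over the lowest fraction $1/R$ of $\sum_jv(x_j)$ or of $\sum_jx_j^2$. The bivariate central limit theorem applies, and $E_QY^2=1$ supplies uniform integrability. A standard normal variable has mean $-\Omega_R$ over its lowest fraction $1/R$. □

The second correlation is $\text{skewness}/(\text{kurtosis}-1)^{1/2}$. Both correlations are nonzero for the standardized version of the density proportional to $\exp(-x^2/2-t\sin x)$, for small $t\ne0$. Before standardization, $\operatorname{cov}(x_1,v(x_1))=te^{-1/2}/2+O(t^2)$, and the third central moment is $te^{-1/2}+O(t^2)$.

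For such a $Q$, let $P$ be its shift along the contrast $x_1-x_2$. The limiting matched population is exchangeable, so the contrast keeps all of its bias. Meanwhile $Y$, which had no initial bias, acquires a bias that does not tend to zero. Thus Mahalanobis matching is not even approximately EPBR for these populations.

**7. Discussion.** Optimal Mahalanobis matching favors central controls because they are slightly closer to everyone. With many covariates, this advantage is of order $\tau$, whereas the gain from following the treated population is of order one. Theorem 5.1 makes the trade-off exact. The sample size at which $\tau=1$ is $p^{p/4}$, which equals 64 for $p=8$, about 66,000 for $p=16$, and 3.2 million for $p=20$. These figures illustrate the scale of an asymptotic result and are not finite-sample guarantees. They are in line with the advice to use the method with only a few covariates [25].

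The results also limit how far the conclusions of [20, 21] extend. With symmetry, the matching is EPBR, but the common reduction may tend to zero. Without symmetry, it can introduce bias where there was none. A natural diagnostic is to compare the treated, matched control and unmatched control samples on distance from the control mean, as well as on the discriminant.

Some cases remain open. Our proofs need a smooth, strongly log-concave control density, so they do not cover discrete covariates or all of the mixtures in [20]. They also assume a fixed ratio of sample sizes and the quadratic form of the distance. We have not treated greedy algorithms or Mahalanobis matching within propensity score calipers. For the latter, it would be useful to know whether the preference for central controls persists within calipers.
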